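\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\eqdef}{\mathrel{\stackrel{\mathrm{def}}{=}}}
\newcommand{\den}[1]{\llbracket #1 \rrbracket}
\newcommand{\Next}{\mathord{\bigcirc}}
\newcommand{\Prev}{\mathord{\bullet}}
\newcommand{\Until}{\mathbin{\mathsf{U}}}
\newcommand{\Since}{\mathbin{\mathsf{S}}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\nx}{\mathsf{nx}}
\newcommand{\pv}{\mathsf{pv}}
\newcommand{\mk}{\mathit{mark}}
\newcommand{\ev}{\mathit{event}}
\newcommand{\st}{\mathit{start}}
\newcommand{\test}[1]{\langle\text{#1}\rangle}

\title{The Expressive Power of Temporal Equilibrium Logic}
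\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we determine the expressive power of Temporal Equilibrium Logic and of its monotonic basis, Temporal Here-and-There, on finite and infinite traces. We first prove that Kamp's theorem holds for Here-and-There: the denotations of temporal formulas are exactly the total-closed first-order sets of interpretations. Our main result says that a set of traces is the set of equilibrium (stable) models of a formula, with no auxiliary atoms, if and only if it is regular and does not distinguish between long runs of empty states. In particular, on traces without empty states, stable models have the full power of monadic second-order logic. The condition is decidable, and any automaton satisfying it can be turned into a nondisjunctive temporal program of polynomial size over the same atoms. We then apply these results to the elimination of auxiliary atoms. Deciding whether they can be eliminated is 2EXPSPACE-complete, and the cost of eliminating them is doubly exponential, with matching bounds. We also characterise, decidably, when they can be eliminated in every context.
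\end{abstract}

\section{Introduction}

Equilibrium Logic~\cite{Pea06} describes the stable models~\cite{GL88} of Answer Set Programming (ASP) as certain minimal models in the logic of Here-and-There (HT), whose equivalence relation is the strong equivalence of programs~\cite{LPV01}. Aguado, Cabalar, Pearce, P\'erez and Vidal~\cite{ACP15} recast this description in terms of sets. A formula $\alpha$ has a \emph{denotation} $\den{\alpha}$, its set of HT models, from which a set operation extracts its equilibrium models $\den{\alpha}_e$. They used denotations to study the expressiveness of connectives and the replacement of one formula by another, and proposed carrying the approach beyond finite propositional theories. Any such extension meets two basic questions: which sets have the form $\den{\alpha}$, and which have the form $\den{\alpha}_e$? In the propositional case the answers are simple. The former are the total-closed sets~\cite{CF07}, and the latter are all sets of classical interpretations.

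Both questions become substantial for \emph{Temporal Equilibrium Logic} (TEL)~\cite{CP07,ACD23}, which adds the operators of Linear-time Temporal Logic (LTL) and underlies the solver \texttt{telingo}~\cite{CKMS19}. Its monotonic basis, Temporal Here-and-There (THT), can be translated into monadic first-order Here-and-There with a linear order, MHT($<$)~\cite{ACD23}. The converse translation, whose classical counterpart is Kamp's theorem~\cite{Kam68}, has to our knowledge remained open. As for equilibrium models, Cabalar and Demri~\cite{CD11} proved that they form an $\omega$-regular language. Bozzelli and Pearce showed that their existence is EXPSPACE-complete~\cite{BP15} and that TEL lies strictly between LTL and the $\omega$-regular languages~\cite{BP16}. This left the class itself unidentified. Temporal logic programs do reach all $\omega$-regular properties when auxiliary predicates are available~\cite{Bau95}, so the problem is to find what the stable semantics can express on its own.

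In this paper we answer both questions. Kamp's theorem holds for THT (Theorem~\ref{th:kamp}). The sets of equilibrium models are exactly the regular sets that are \emph{gap-insensitive}, meaning that all sufficiently long runs of empty states are treated alike (Theorem~\ref{th:main}). Thus, counting empty states is the only thing that a finite automaton can do and TEL cannot. The same sets are obtained from first-order sentences, from future temporal formulas and from programs without disjunctive heads. As an application, we settle when auxiliary atoms can be removed from a temporal theory, how hard this is to decide and how large the result must be (Theorem~\ref{th:weak}). We also decide when they can be removed in all contexts (Theorem~\ref{th:strong}).

Several ideas that we use have earlier sources. The formula stating that an interpretation is total appears as the consequent of a context in the strong equivalence proofs of~\cite{LPV07,CD14}. We use it to simulate classical negation. Spreading a run of an automaton over a single set of positions goes back to Thomas~\cite{Tho82}, and deriving all atoms once a test succeeds is the saturation technique of~\cite{EG95}. In our setting the run must be stored in the very atoms that the automaton is reading, and it must be produced by monotone rules.

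Section~\ref{sec:tht} recalls THT and equilibrium models, and Section~\ref{sec:sets} introduces gap-insensitive sets. Section~\ref{sec:expr} proves the two characterisations, which Section~\ref{sec:aux} applies to auxiliary atoms. Section~\ref{sec:conc} closes with some remaining questions.

\section{Temporal Here-and-There and equilibrium models}\label{sec:tht}

Let $\Sigma$ be a finite nonempty set of atoms. \emph{Formulas} are given by
\[
\alpha ::= \bot \mid p \mid \alpha\wedge\alpha \mid \alpha\vee\alpha \mid \alpha\to\alpha \mid \Next\alpha \mid \alpha\Until\alpha \mid \Box\alpha \mid \Prev\alpha \mid \alpha\Since\alpha
\]
with $p\in\Sigma$. We abbreviate $\neg\alpha\eqdef\alpha\to\bot$, $\top\eqdef\neg\bot$, $\Diamond\alpha\eqdef\top\Until\alpha$ and $\mathsf{init}\,\alpha\eqdef\top\Since(\neg\Prev\top\wedge\alpha)$. The last one says that $\alpha$ holds at instant $0$. A \emph{future} formula contains neither $\Prev$ nor $\Since$. The \emph{size} of a formula is its number of distinct subformulas plus the number of atoms in the signature.

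A \emph{state} is a subset of $\Sigma$, and a \emph{trace} is a nonempty, finite or infinite, word $T=T_0T_1\cdots$ of states. Its positions are called \emph{instants}. We write $H\leq T$ if the two traces have the same length and $H_i\subseteq T_i$ for all $i$, and $H<T$ if also $H\neq T$. An \emph{interpretation} is a pair $(H,T)$ with $H\leq T$. It is \emph{total} if $H=T$, and is then identified with $T$.

\begin{definition}[Satisfaction]
Let $i$ be an instant of $I=(H,T)$. The clauses for $\bot,\wedge,\vee$ are the usual ones, and:
\begin{itemize}
\item $I,i\models p$ iff $p\in H_i$;
\item $I,i\models\alpha\to\beta$ iff, for both $J=I$ and $J=(T,T)$, $J,i\models\alpha$ implies $J,i\models\beta$;
\item $I,i\models\Next\alpha$ iff $i+1$ is an instant and $I,i+1\models\alpha$;
\item $I,i\models\alpha\Until\beta$ iff $\beta$ holds at some instant $j\geq i$ and $\alpha$ at all $k$ with $i\leq k<j$;
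\item $I,i\models\Box\alpha$ iff $\alpha$ holds at all instants $j\geq i$.
\end{itemize}
The clauses for $\Prev$ and $\Since$ are the mirror images of those for $\Next$ and $\Until$.
\end{definition}

On total interpretations this is LTL. A routine induction gives \emph{persistence}: $(H,T),i\models\alpha$ implies $T,i\models\alpha$. Consequently $(H,T),i\models\neg\alpha$ iff $T,i\not\models\alpha$, so that a negated formula depends on $T$ alone. When the instant is omitted, it is $0$.

\begin{definition}[Denotation and equilibrium models]
The \emph{denotation} of $\alpha$ is $\den{\alpha}\eqdef\{(H,T) : (H,T)\models\alpha\}$. Its set of \emph{equilibrium models} is
\[
\den{\alpha}_e\eqdef\{T : T\models\alpha \text{ and there is no } H<T \text{ with } (H,T)\models\alpha\}.
\]
A set $S$ of interpretations is \emph{total-closed} if $(H,T)\in S$ implies $(T,T)\in S$.
\end{definition}

Formulas of MHT($<$) are built from $p(x)$, $x<y$ and $x=y$ with $\bot,\wedge,\vee,\to,\forall,\exists$. Variables range over instants, $p(i)$ holds in $(H,T)$ iff $p\in H_i$, the connectives are read as above and the quantifiers as usual. Persistence holds again, and $\den{\varphi}$ and $\den{\varphi}_e$ are defined in the same way for a sentence $\varphi$. Transcribing the satisfaction clauses turns each temporal formula into a sentence with the same denotation.

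An interpretation can also be read as a classical trace over $\Sigma^{ht}\eqdef\{p^h,p^t : p\in\Sigma\}$, where $p^h$ refers to $H$ and $p^t$ to $T$. We write $\models_c$ for classical satisfaction under this reading. Let $\alpha^t$ result from replacing each $p$ by $p^t$. Let $\alpha^h$ result from replacing each $p$ by $p^h$ with the recursive clause $(\alpha\to\beta)^h\eqdef(\alpha^h\to\beta^h)\wedge(\alpha^t\to\beta^t)$. Then $\alpha^h$ has linear size and
\begin{equation}\label{eq:std}
(H,T),i\models\alpha \quad\text{iff}\quad (H,T),i\models_c\alpha^h ,
\end{equation}
and likewise for MHT($<$). A set of interpretations is \emph{first-order} if it is defined by a classical sentence with $<$ and the monadic predicates $\Sigma^{ht}$.

A \emph{body} is a formula built from $\bot$, atoms and negated formulas using $\wedge$, $\vee$ and temporal operators. A \emph{nondisjunctive program} is a conjunction of rules $\Box(B\to p)$, with $B$ a body, and constraints $\neg\rho$. Bodies are \emph{monotone}: if $H\leq H'\leq T$ and $(H,T),i\models B$, then $(H',T),i\models B$.

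\begin{example}\label{ex:even}
For $\Sigma=\{p\}$, consider
\[
p\;\wedge\;\neg\neg\Box\Next\Diamond p\;\wedge\;\Box\big((\Prev\Prev p\vee\Box\Diamond p)\wedge\neg\neg p\to p\big).
\]
Its total models are the traces $T$ in which $p$ holds initially and infinitely often. Suppose that $T$ has $p$ at every even instant. Then any model $(H,T)$ has $p$ in $H$ at every even instant too, so $\Box\Diamond p$ holds and the rule forces $H=T$. Suppose instead that $2j$ is the first even instant without $p$. Then keeping $p$ only at $0,2,\dots,2j-2$ gives a model with $H<T$. Hence the equilibrium models are the infinite traces with $p$ at every even instant, a property that LTL cannot express~\cite{Wol83}.
\end{example}

\section{Sets of traces}\label{sec:sets}

An \emph{automaton} is a nondeterministic word automaton with final states for finite words and B\"uchi states for infinite words. Its \emph{size} is its number of states plus its number of letters, and the sets it can accept are called \emph{regular}. We rely on the following classical results, for finite and infinite words.

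\begin{enumerate}
\item[(F1)] A set of words is first-order definable iff it is defined by an LTL formula built with $\neg,\wedge,\Next,\Until$. It is decidable whether a regular set has this property~\cite{Kam68,GPSS80,DG08}.
\item[(F2)] The regular sets are, effectively, those definable in monadic second-order logic (MSO). A nonempty one contains a finite or an ultimately periodic word~\cite{Buc62,Tho97}. An LTL formula of size $n$, possibly with past operators, has an automaton of size $2^{O(n)}$~\cite{LPZ85}.
\item[(F3)] An automaton of size $N$ can be complemented in size $2^{O(N\log N)}$. On infinite words it is equivalent to a deterministic parity automaton with $O(N)$ priorities, whose states are bit strings of length polynomial in $N$, and whose transitions and priorities are computable in time polynomial in $N$~\cite{Saf88,Pit07}.
\item[(F4)] Equivalence of automata is in PSPACE, and universality on infinite words is PSPACE-hard over a fixed alphabet. Satisfiability on infinite words of quantified future LTL with prefix $\exists^*\forall^*\exists^*$ is 2EXPSPACE-hard~\cite{SVW87}.
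\item[(F5)] The powers of a $k\times k$ Boolean matrix are periodic from exponent $(k-1)^2+1$ onwards~\cite{Sch70}.
\end{enumerate}

An instant $i$ is an \emph{event} of $T$ if $T_i\neq\emptyset$. A \emph{gap} is a maximal run of empty states that has finite length. An infinite final run of empty states is not a gap.

\begin{definition}[Gap-insensitive set]
For $m\geq1$, let $\cut_m(T)$ result from shortening to length $m$ every gap of $T$ that is longer than $m$. A set $L$ of traces is \emph{$m$-insensitive} if, for all $T$, we have $T\in L$ iff $\cut_m(T)\in L$. It is \emph{gap-insensitive} if it is $m$-insensitive for some $m$.
\end{definition}

For instance, the set in Example~\ref{ex:even} is $2$-insensitive, since none of its members has a gap of length two or more. The similar property ``$p$ holds \emph{only} at even instants'' is not gap-insensitive, since it holds of $\emptyset^g\{p\}\emptyset^\omega$ just when $g$ is even. For regular sets, the threshold $m$ can be bounded.

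\begin{lemma}\label{lem:threshold}
If an automaton of size $N$ accepts a gap-insensitive set $L$, then $L$ is $4N^2$-insensitive.
\end{lemma}
\begin{proof}
The \emph{profile} of a finite word records which pairs of automaton states are connected by a run on it, and which by a run visiting a B\"uchi state. Acceptance is unchanged when disjoint factors, even infinitely many, are replaced by factors with the same profiles. The profile of $\emptyset^g$ is determined by the $g$-th power of a Boolean matrix of order at most $2N$, indexed by a state and a flag. Put $r=4N^2$. By (F5) there is $s\geq1$ such that $\emptyset^g$ and $\emptyset^{g+s}$ have the same profile whenever $g\geq r$.

Let $L$ be $m$-insensitive. In both $T$ and $\cut_r(T)$, add $sm$ empty states to each gap of length at least $r$. This does not affect membership in $L$, and the two resulting traces have the same image under $\cut_m$. Hence $T\in L$ iff $\cut_r(T)\in L$.
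\end{proof}

\begin{proposition}\label{prop:pspace}
Deciding whether an automaton accepts a gap-insensitive set is PSPACE-complete.
\end{proposition}
\begin{proof}
With $r=4N^2$, the set $\{T : \cut_r(T)\in L\}$ has an automaton of polynomial size. It simulates the given one, but skips all empty states of a run after the first $r$, visiting no B\"uchi state while skipping. Alternatively, it may guess that the current run is infinite, check this, and skip nothing in it. By Lemma~\ref{lem:threshold}, it suffices to test the two automata for equivalence.

For hardness, let $R$ be a set of infinite traces over a signature $Z$, and let $z$ be a new atom. Let $L_R$ contain all traces over $Z\cup\{z\}$ except those of the form $\emptyset^{2j}T'$, where $T'$ is infinite, has $z$ in every state, and its restriction to $Z$ is not in $R$. If $R$ is universal, then $L_R$ contains every trace. Otherwise there is $T'$ such that $\emptyset^gT'\in L_R$ iff $g$ is odd. Thus $L_R$ is gap-insensitive iff $R$ is universal. An automaton for $R$ yields one of polynomial size for $L_R$, so (F4) applies.
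\end{proof}

A regular $m$-insensitive set can be recognised by looking at events only. The \emph{label} of an event $i$ is the pair $(g,T_i)$, where $g$ is the length of the gap just before $i$, truncated at $m$, or $0$ if there is no such gap. If $T$ has finitely many events, its \emph{tail} $t\in\{0,\dots,m,\omega\}$ is the length of its final run of empty states, truncated at $m$ when finite.

\begin{lemma}\label{lem:machine}
Let $L$ be gap-insensitive and accepted by an automaton of size $N$, and let $m=4N^2$. There is a deterministic machine with states in $\{0,1\}^w$, which reads the labels of a trace $T$ and outputs a priority in $\{1,\dots,D\}$ at each step, and a test $\mathit{fin}(q,t)$, such that:
\begin{enumerate}
\item[(i)] if $T$ has finitely many events, then $T\in L$ iff $\mathit{fin}(q,t)$ holds for the last state $q$ and the tail $t$;
\item[(ii)] if $T$ has infinitely many events, then $T\in L$ iff the least priority output infinitely often is even.
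\end{enumerate}
The numbers $w\geq1$ and $D$ are polynomial in $N$. The transitions, the priorities and $\mathit{fin}$ have Boolean circuits of size polynomial in $N$.
\end{lemma}
\begin{proof}
Run the subset construction and the parity automaton of (F3) in parallel. On a label $(g,a)$, feed the word $\emptyset^ga$ to both and output the least priority met. Let $\mathit{fin}(q,t)$ say that the original automaton accepts $\emptyset^t$ from some state in the subset component of $q$. All this is computable in polynomial time. The conditions in (i) and (ii) express $\cut_m(T)\in L$, which is equivalent to $T\in L$ by Lemma~\ref{lem:threshold}.
\end{proof}

\section{Expressive completeness}\label{sec:expr}

\subsection{Denotations of temporal formulas}

Equivalence~\eqref{eq:std} translates THT into classical logic. To go back, we need a connective that acts as classical negation on $H$, which persistence seems to forbid. The way around this uses the formula
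\[
\tau\eqdef\Box\bigwedge_{p\in\Sigma}(p\vee\neg p).
\]
Call an instant $i$ of $(H,T)$ \emph{settled} if $H_j=T_j$ for all $j\geq i$. Then $\tau$ holds in $(H,T)$ exactly at the settled instants, and it holds in $T$ everywhere. So, at an unsettled instant, $\alpha\to\tau$ holds iff $\alpha$ does not. The difficulty is that future operators may move to a settled instant, where this negation stops working.

For a classical formula $\psi$ over $\Sigma^{ht}$, let $\overline{\psi}$ be the formula over $\Sigma$ obtained by erasing the superscripts. Thus $T,i\models\overline{\psi}$ iff $(T,T),i\models_c\psi$.

\begin{lemma}\label{lem:circ}
For each classical future formula $\psi$ over $\Sigma^{ht}$ there is a future formula $\psi^\circ$ over $\Sigma$, of linear size, such that:
\begin{enumerate}
\item[(i)] every total interpretation satisfies $\psi^\circ$ at every instant;
\item[(ii)] if $i$ is unsettled, then $(H,T),i\models\psi^\circ$ iff $(H,T),i\models_c\psi$.
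\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\psi$ is built with $\neg,\wedge,\Next,\Until$. Put
\[
\kappa\eqdef\Next\tau\to\tau, \qquad \mathit{exit}(\chi)\eqdef\Next\tau\wedge\neg\neg\Next\overline{\chi}.
\]
At an unsettled instant $i$, the formula $\kappa$ holds iff $i+1$ is unsettled or does not exist. For a future formula $\chi$, $\mathit{exit}(\chi)$ holds at $i$ iff $i+1$ exists, is settled and satisfies $\chi$ classically. Define
\begin{align*}
(p^h)^\circ&\eqdef\tau\vee p, & (\neg\psi)^\circ&\eqdef\psi^\circ\to\tau,\\
(p^t)^\circ&\eqdef\tau\vee\neg\neg p, & (\psi_1\wedge\psi_2)^\circ&\eqdef\psi_1^\circ\wedge\psi_2^\circ,
\end{align*}
\begin{align*}
(\Next\psi)^\circ&\eqdef\tau\vee(\kappa\wedge\Next\psi^\circ)\vee\mathit{exit}(\psi),\\
(\psi_1\Until\psi_2)^\circ&\eqdef\tau\vee\Big((\psi_1^\circ\wedge\kappa)\Until\big(\psi_2^\circ\vee(\psi_1^\circ\wedge\mathit{exit}(\psi_1\Until\psi_2))\big)\Big).
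\end{align*}
The size bound and (i) are immediate. We prove (ii) by induction. Let $i$ be unsettled, so that $\tau$ fails at $i$. Atoms and conjunction are clear, and negation was explained above. For $\Next\psi$, the second disjunct covers the case where $i+1$ is unsettled, and the third the case where it is settled. Both fail if $i+1$ does not exist.

Suppose that $(\psi_1\Until\psi_2)^\circ$ holds at $i$, with witness $j$. Since $\kappa$ holds at $i,\dots,j-1$, all of $i,\dots,j$ are unsettled, and the induction hypothesis applies to them. Hence, classically, $\psi_1$ holds at $i,\dots,j-1$, and either $\psi_2$ holds at $j$, or $\psi_1$ holds at $j$ and $\psi_1\Until\psi_2$ holds at $j+1$. In both cases $\psi_1\Until\psi_2$ holds at $i$.

Conversely, suppose that $\psi_1\Until\psi_2$ holds classically at $i$, with witness $j$. If $j$ is unsettled, so are all earlier instants, and $j$ is a witness for the translation. Otherwise there is a last unsettled instant $k$, with $i\leq k<j$. Then $k$ is a witness, by the disjunct containing $\mathit{exit}$.
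\end{proof}

\begin{theorem}[Kamp's theorem for Here-and-There]\label{th:kamp}
For a set $S$ of interpretations, the following are equivalent:
\begin{enumerate}
\item[(i)] $S=\den{\alpha}$ for a future formula $\alpha$;
\item[(ii)] $S=\den{\varphi}$ for a sentence $\varphi$ of MHT($<$);
\item[(iii)] $S$ is total-closed and first-order.
\end{enumerate}
\end{theorem}
\begin{proof}
We have seen that (i) implies (ii). By persistence and~\eqref{eq:std}, (ii) implies (iii). Assume (iii). By (F1), $S$ is defined by a classical future formula $\psi$. Take $\alpha\eqdef\neg\neg\overline{\psi}\wedge\psi^\circ$. By Lemma~\ref{lem:circ}(i), $T\models\alpha$ iff $(T,T)\in S$. If $H<T$, then instant $0$ is unsettled. So $(H,T)\models\alpha$ iff both $(T,T)$ and $(H,T)$ belong to $S$, which by total-closure amounts to $(H,T)\in S$.
\end{proof}

In other words, any operator with a definition in MHT($<$), including the past ones, can be removed from a theory without changing its denotation. The presence of $\Box$ matters here, since in THT it cannot be defined from $\Next$ and $\Until$~\cite{BBDF20}.

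The version of Kamp's theorem with one free variable also holds. Given $\varphi(x)$, the classical theorem~\cite{Kam68} provides a formula $\psi$, with past operators, that is equivalent to $\varphi^h(x)$ at all instants. Replace $\tau$ by $\tau'\eqdef\mathsf{init}\,\tau$, which fails at every instant of a non-total interpretation. Translate $\Next\psi$ as $\tau'\vee\Next\psi^\circ$ and $\psi_1\Until\psi_2$ as $\tau'\vee(\psi_1^\circ\Until\psi_2^\circ)$, and likewise for $\Prev$ and $\Since$. The same argument shows that $\neg\neg\overline{\psi}\wedge\psi^\circ$ is equivalent to $\varphi(x)$ at all instants.

\subsection{Denotations of equilibrium models}

We now turn to the sets $\den{\alpha}_e$. The equilibrium condition quantifies over traces $H<T$, and such a trace carries information only at the events of $T$. This gives a necessary condition.

\begin{lemma}\label{lem:nec}
For every sentence $\varphi$ of MHT($<$), the set $\den{\varphi}_e$ is regular and gap-insensitive.
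\end{lemma}
\begin{proof}
By~\eqref{eq:std}, $\den{\varphi}_e$ is definable in MSO, and so it is regular. Let $k$ be the quantifier rank of $\varphi^h$, let $m=2^k$ and let $T'=\cut_m(T)$. Every $H\leq T$ is empty on the gaps of $T$. Deleting from $H$ the instants deleted from $T$ is therefore a bijection $H\mapsto H'$ between the traces below $T$ and those below $T'$, and it sends $T$ to $T'$. Two powers of one letter with exponents at least $2^k$ satisfy the same sentences of rank $k$, and this equivalence is preserved by finite and infinite concatenation (the standard Ehrenfeucht--Fra\"{\i}ss\'e argument, see~\cite{Tho97}). Hence $(H,T)\models\varphi$ iff $(H',T')\models\varphi$. It follows that $T\in\den{\varphi}_e$ iff $T'\in\den{\varphi}_e$.
\end{proof}

The converse generalises Example~\ref{ex:even}. The rules will derive a sparse subset of the events of $T$ that spells out the run of an automaton on $T$. If the run is accepting, they will go on to derive everything else. If it is not, this subset will show that $T$ is not in equilibrium.

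\begin{proposition}\label{prop:program}
If $L$ is gap-insensitive and accepted by an automaton of size $N$, then $L=\den{\Pi}_e$ for a nondisjunctive program $\Pi$ over the same signature, of size polynomial in $N$.
\end{proposition}
\begin{proof}
Take the machine of Lemma~\ref{lem:machine}, with initial state $q_0$.

\medskip\noindent\emph{Encoding the run.}
Let $K=4w+4$. For a state $q$ with bits $q(1),\dots,q(w)$, put
\[
\code(q)\eqdef\{0,1\}\cup\{4r+2q(r) : 1\leq r\leq w\}.
\]
This set contains neither $2$ nor $K-1$, and its only consecutive members are $0$ and $1$. Divide the events of $T$, in order, into blocks $0,1,\dots$ of $K$ events each, where the last block may be incomplete. The events of a block have \emph{offsets} $0,\dots,K-1$. Let $q_b$ be the state of the machine before it reads block $b$. Let $M_b$ consist of the events of block $b$ whose offsets lie in $\code(q_b)$, and let $M=\bigcup_bM_b$. For a set $E$ of events, let $H^E$ agree with $T$ on $E$ and be empty elsewhere. We say that a formula holds \emph{under $E$} if it holds in $(H^E,T)$.

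\medskip\noindent\emph{Reading the encoding.}
Define
\begin{align*}
\mk&\eqdef\textstyle\bigvee_{p\in\Sigma}p, & \nx\,\alpha&\eqdef\Next(\neg\ev\Until(\ev\wedge\alpha)),\\
\ev&\eqdef\neg\neg\mk, & \pv\,\alpha&\eqdef\Prev(\neg\ev\Since(\ev\wedge\alpha)),
\end{align*}
and $\st\eqdef\mk\wedge\nx\,\mk$. Under $E$, the formula $\mk$ holds exactly on $E$. The operators $\nx$ and $\pv$ move to the next and to the previous event, and they map bodies to bodies. By the shape of the code, under $M$ the formula $\st$ holds exactly at the first events of the blocks with at least two events.

If a property $P$ of $T$ and the current instant is expressed by an LTL formula $\chi$, we write $\langle P\rangle$ for the body $\neg\neg\chi$. We need this for the label of the current event or of one of the next $2K$ events, for the tail, for comparing numbers of events with constants up to $2K$, and for the existence of infinitely many events. All of these have LTL formulas, with past operators, of polynomial size.

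Let $f$ be a Boolean function of a state $q$, of $j$ labels, where $K\leq j<2K$, and possibly of a tail. Take a circuit for $f$ and push its negations to the inputs, which at most doubles its size. Replace each input literal ``$q(r)=x$'' by $\nx^{4r+2x}\mk$. Replace each literal about the labels or the tail by the corresponding test $\langle P\rangle$, counting labels from the current event. The result is a body $[f]$ with the following property.
\begin{quote}
$(*)$ Let $i$ be the first event of block $b$, and suppose that there are at least $j$ events from $i$ on. If $E$ meets block $b$ exactly in $M_b$, then $[f]$ holds at $i$ under $E$ iff $f$ is true of $q_b$, the labels of the first $j$ events from $i$ on, and the tail.
\end{quote}
Functions that mention the tail will only matter when there is one. We use the following functions, all of which have polynomial circuits:
\begin{itemize}
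\item $\mathit{step}_o$: the state reached from $q$ after $K$ labels has $o$ in its code;
\item $\mathit{min}_{=d}$ and $\mathit{min}_{\geq d}$: the least priority output on these $K$ labels is $d$, or is at least $d$;
\item $\mathit{fin}_j$: the test $\mathit{fin}$ holds for the state reached from $q$ after $j$ labels, and the tail.
\end{itemize}

\medskip\noindent\emph{The program.}
Define the bodies
\begin{align*}
\mathit{First}&\eqdef\bigvee_{o\in\code(q_0)}\test{exactly $o$ events before now},\\
\mathit{Step}&\eqdef\bigvee_{0\leq o<K}\pv^{K+o}(\st\wedge[\mathit{step}_o]),\\
\mathit{Fin}&\eqdef\Diamond\Big(\st\wedge\bigvee_{K\leq j<2K}\big(\test{exactly $j$ events from now on}\wedge[\mathit{fin}_j]\big)\Big),\\
\mathit{Inf}&\eqdef\test{$T$ has infinitely many events}\wedge{}\\
&\qquad\bigvee_{\substack{d\leq D\\ d\text{ even}}}\Big(\Box\Diamond(\st\wedge[\mathit{min}_{=d}])\wedge\Diamond\Box\Big(\neg\ev\vee\bigvee_{0\leq o<K}\pv^{o}(\st\wedge[\mathit{min}_{\geq d}])\Big)\Big),\\
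B&\eqdef\test{$T$ has fewer than $K$ events}\vee\mathit{First}\vee\mathit{Step}\vee\mathsf{init}(\mathit{Fin}\vee\mathit{Inf}).
\end{align*}
Let $\rho$ be an LTL formula saying that $T$ has fewer than $K$ events and is not in $L$. By Lemma~\ref{lem:machine}(i), this is a function of fewer than $K$ labels and the tail with a polynomial circuit, so $\rho$ has polynomial size. The program is
\[
\Pi\eqdef\neg\rho\wedge\bigwedge_{p\in\Sigma}\Box(B\wedge\neg\neg p\to p).
\]
Its size is polynomial in $N$. Every trace satisfies the rules classically, and therefore
\begin{equation}\label{eq:closed}
(H,T)\models\Pi \quad\text{iff}\quad T\not\models\rho \text{ and } H_i=T_i \text{ for every event $i$ with } (H,T),i\models B .
\end{equation}

\medskip\noindent\emph{Correctness.}
If $T$ has fewer than $K$ events, then $B$ holds everywhere. So $T\in\den{\Pi}_e$ iff $T\not\models\rho$, that is, iff $T\in L$. Assume now that $T$ has at least $K$ events, so that $T\models\Pi$. We make two observations.

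(a) \emph{Under $M$, an event satisfies $\mathit{First}\vee\mathit{Step}$ iff it belongs to $M$. Moreover, the events of $M_0$ satisfy $\mathit{First}$ under any set, and those of $M_{b+1}$ satisfy $\mathit{Step}$ already under $M_b$.} Indeed, an event satisfies $\mathit{First}$ iff it lies in $M_0$. For $\mathit{Step}$, going back $K+o$ events leads to the first event of a block exactly when the current event has offset $o$ in some block $b+1$. It then leads to the first event of block $b$. There $\st$ holds under both $M$ and $M_b$, and by $(*)$ the body $[\mathit{step}_o]$ holds iff $o\in\code(q_{b+1})$.

(b) \emph{Under $M$, $\mathit{Fin}\vee\mathit{Inf}$ holds at instant $0$ iff $T\in L$.} If there are finitely many events, $\mathit{Inf}$ fails. The only instant that satisfies $\st$ and has between $K$ and $2K-1$ events from it on is the first event of the last complete block. So the claim follows from $(*)$ and Lemma~\ref{lem:machine}(i). If there are infinitely many events, $\mathit{Fin}$ fails and all blocks are complete. By $(*)$, the disjunct of $\mathit{Inf}$ for $d$ says that infinitely many blocks have least priority $d$, and that all but finitely many have least priority at least $d$. So the claim follows from Lemma~\ref{lem:machine}(ii).

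Suppose that $T\notin L$. By (a) and (b), the events satisfying $B$ under $M$ are those of $M$. Hence $(H^M,T)\models\Pi$ by~\eqref{eq:closed}. The event with offset $2$ in block $0$ is not in $M$, so $H^M<T$ and $T\notin\den{\Pi}_e$.

Suppose that $T\in L$, and let $(H,T)\models\Pi$. By (a) and~\eqref{eq:closed} we have $H^{M_0}\leq H$. If $H^{M_b}\leq H$, then by (a) and monotonicity $B$ holds in $(H,T)$ at all events of $M_{b+1}$, so $H^{M_{b+1}}\leq H$. Thus $H^M\leq H$. By (b) and monotonicity, $B$ holds in $(H,T)$ at every instant, and~\eqref{eq:closed} gives $H=T$. Hence $T\in\den{\Pi}_e$.
\end{proof}

\begin{theorem}[Expressive power of TEL]\label{th:main}
For a set $L$ of traces over $\Sigma$, the following are equivalent:
\begin{enumerate}
\item[(i)] $L=\den{\Pi}_e$ for a nondisjunctive program $\Pi$ over $\Sigma$;
\item[(ii)] $L=\den{\alpha}_e$ for a future formula $\alpha$ over $\Sigma$;
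\item[(iii)] $L=\den{\varphi}_e$ for a sentence $\varphi$ of MHT($<$) over $\Sigma$;
\item[(iv)] $L$ is regular and gap-insensitive.
\end{enumerate}
Given an automaton for $L$, deciding these conditions is PSPACE-complete. When they hold, $\Pi$ can be chosen of polynomial size.
\end{theorem}
\begin{proof}
Every program has the denotation of a sentence, so (i) implies (iii). Theorem~\ref{th:kamp} shows that (ii) and (iii) are equivalent. Lemma~\ref{lem:nec} shows that (iii) implies (iv), and Proposition~\ref{prop:program} that (iv) implies (i), with the stated size. The complexity is that of Proposition~\ref{prop:pspace}.
\end{proof}

Being finite or infinite is expressible by a constraint and is preserved by $\cut_m$. So Theorems~\ref{th:kamp} and~\ref{th:main} also characterise the variants of the logic that allow only finite, or only infinite, traces.

\begin{corollary}\label{cor:full}
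\begin{enumerate}
\item[(i)] A set of traces without empty states has the form $\den{\alpha}_e$ iff it is regular.
\item[(ii)] Every regular set is obtained from the equilibrium models of a nondisjunctive program by hiding one atom, which is true at all instants.
\item[(iii)] The sets $\den{\alpha}_e$ over $\Sigma$ are closed under union, intersection and complement.
\end{enumerate}
\end{corollary}
\begin{proof}
A set without empty states is $1$-insensitive, which gives (i). For (ii), add a new atom to every state and apply Theorem~\ref{th:main}. For (iii), an $m$-insensitive set is $m'$-insensitive for all $m'\geq m$, and the regular $m'$-insensitive sets form a Boolean algebra.
\end{proof}

The situation in (i) is common in action theories, where each state contains either a fluent or an atom standing for its explicit negation. For such theories, TEL defines the same sets of traces as MSO, whereas the same formulas read classically define only first-order sets.

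\section{Auxiliary atoms}\label{sec:aux}

Temporal programs normally use atoms that are not part of the problem description, and we can now tell when these are needed. We write $L|_\Sigma$ for the result of intersecting every state of every trace in $L$ with $\Sigma$, and use the same notation for a single trace.

\begin{definition}[Elimination]
Let $\alpha$ be a formula over $\Sigma\cup X$, with $X$ disjoint from $\Sigma$, and let $\beta$ be a formula over $\Sigma$. Then $\beta$ \emph{weakly eliminates} $X$ from $\alpha$ if $\den{\beta}_e=\den{\alpha}_e|_\Sigma$. It \emph{strongly eliminates} $X$ if $\den{\beta\wedge\gamma}_e=\den{\alpha\wedge\gamma}_e|_{\Sigma'}$ for every signature $\Sigma'\supseteq\Sigma$ disjoint from $X$ and every formula $\gamma$ over $\Sigma'$.
\end{definition}

We begin with two lemmas. The first is the construction of~\cite{CD11}.

\begin{lemma}\label{lem:compl}
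If $\alpha$ has size $n$, the complement of $\den{\alpha}_e$ has an automaton of size $2^{O(n)}$.
\end{lemma}
\begin{proof}
A trace $T$ is in the complement iff $T\not\models\alpha$, or $(H,T)\models_c\alpha^h$ for some $H<T$. Apply (F2) to both cases, guessing $H$ in the second.
\end{proof}

For a classical future formula $\theta$ over $\Sigma\cup X\cup Y$, let $\exists X\forall Y\theta$ denote the set of traces over $\Sigma$ that have an extension to $X$ all of whose extensions to $Y$ satisfy $\theta$.

\begin{lemma}\label{lem:ea}
From $\theta$ one can compute in polynomial time a formula $\alpha$, of linear size, with $\den{\alpha}_e|_\Sigma=\exists X\forall Y\theta$.
\end{lemma}
\begin{proof}
Let $c$ be a new atom. Obtain $\theta'$ from $\theta$ by replacing each $p\in\Sigma\cup X$ by $p^t$ and each $y\in Y$ by $y^h$. Applying Lemma~\ref{lem:circ} to the enlarged signature, put
\[
\alpha\eqdef\neg\neg\Box\Big(c\wedge\bigwedge_{y\in Y}y\Big)\wedge(\Box\neg c^h\wedge\neg\theta')^\circ .
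\]
The total models are the traces $T$ in which $c$ and all atoms of $Y$ are always true. For such a $T$, the traces $H\leq T$ that never contain $c$ are strictly below $T$, and they give arbitrary values to $Y$. So $T$ is in equilibrium iff every extension of $T|_{\Sigma\cup X}$ to $Y$ satisfies $\theta$.
\end{proof}

\begin{theorem}\label{th:weak}
Let $\alpha$ be a formula of size $n$ over $\Sigma\cup X$.
\begin{enumerate}
\item[(i)] The atoms $X$ can be weakly eliminated iff $\den{\alpha}_e|_\Sigma$ is gap-insensitive. Deciding this is 2EXPSPACE-complete.
\item[(ii)] If they can be weakly eliminated, a nondisjunctive program of size $2^{2^{O(n)}}$ does so.
\item[(iii)] There are formulas of size $O(n)$ whose auxiliary atoms can be weakly eliminated, but only by formulas of size $\Omega(2^{2^n})$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:compl}, complementation and projection, we can construct an automaton of size $2^{2^{O(n)}}$ for $\den{\alpha}_e|_\Sigma$. Theorem~\ref{th:main} then gives (ii), and also the criterion and the upper bound in (i).

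For hardness, (F4) implies that it is 2EXPSPACE-hard to decide whether a set of the form $\exists X\forall Y\theta$ contains all infinite traces. Let $R$ be its set of infinite traces, and consider the set $L_R$ from the proof of Proposition~\ref{prop:pspace}. It has a description of the same form and of linear size. We add one existential atom that is forced to mark the even instants, and require $\theta$ to hold at the first instant of $T'$ whenever the trace has the shape $\emptyset^{2j}T'$ described there. By Lemma~\ref{lem:ea}, $L_R=\den{\alpha}_e|_\Sigma$ for a formula $\alpha$ computable in polynomial time. Its auxiliary atoms can be weakly eliminated iff $R$ is universal.

For (iii), let $\Sigma=\{\mathtt{0},\mathtt{1},\mathtt{a},\mathtt{s},\mathtt{e}\}$, and write each atom for the state containing only that atom. The \emph{table} of a function $f\colon\{0,1\}^n\to\{0,1\}$ is the letter $\mathtt{s}$ followed by the words $\mathtt{a}\,u\,f(u)$ for all $u\in\{0,1\}^n$. For a set $F$ of such functions, let $w_F$ list their tables and end with $\mathtt{e}$. Using atoms $x_1,x_2,y_1,y_2$, put
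\[
\mathit{same}_j\eqdef\Diamond(y_1\wedge\Next^j\mathtt{1})\leftrightarrow\Diamond(y_2\wedge\Next^j\mathtt{1}).
\]
Let $\theta_n$ state the following:
\begin{itemize}
\item every state contains an atom of $\Sigma$;
\item $x_1$ and $x_2$ each hold exactly once, at a letter $\mathtt{s}$, with $x_1$ before the first $\mathtt{e}$ and $x_2$ after it;
\item if, for $k=1,2$, the atom $y_k$ holds exactly once, at a letter $\mathtt{a}$ after $x_k$ and before the next $\mathtt{s}$ or $\mathtt{e}$, then $\mathit{same}_1\wedge\dots\wedge\mathit{same}_n$ implies $\mathit{same}_{n+1}$.
\end{itemize}
This formula has size $O(n)$. By Lemma~\ref{lem:ea}, the set $L_n=\exists x_1x_2\,\forall y_1y_2\,\theta_n$ is the projection of the equilibrium models of a formula of size $O(n)$. Its traces have no empty states, so the auxiliary atoms can be weakly eliminated.

The trace $w_Fw_G$ belongs to $L_n$ iff $F\cap G\neq\emptyset$. Take any automaton for the complement of $L_n$. For each $F$, with complement $F^c$, fix an accepting run on $w_Fw_{F^c}$ and note its state after $w_F$. If $F$ and $G$ give the same state, then $w_Fw_{G^c}$ and $w_Gw_{F^c}$ are accepted too, and so $F=G$. The automaton therefore has at least $2^{2^{2^n}}$ states. By Lemma~\ref{lem:compl}, any $\beta$ with $\den{\beta}_e=L_n$ has size $\Omega(2^{2^n})$. Appending $\mathtt{e}^\omega$ to these words gives the same bound when only infinite traces are allowed.
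\end{proof}

Strong elimination is governed by Theorem~\ref{th:kamp}. We adapt the \emph{supports} of~\cite{ACF19} to traces. Let $T$ be a trace over $\Sigma$ and $V$ a trace over $X$ of the same length, with pointwise union $T\cup V$. Say that $V$ is \emph{admissible} for $T$ if $T\cup V\models\alpha$ and no $V'<V$ has $(T\cup V',T\cup V)\models\alpha$. In that case,
\[
\supp(T,V)\eqdef\{H\leq T : (H\cup V',T\cup V)\models\alpha \text{ for some } V'\leq V\}
\]
is a \emph{support} of $T$, and it contains $T$. Let $S_\alpha$ be the set of all $(H,T)$ such that $T$ has a support and $H$ belongs to every support of $T$. This set is total-closed.

\begin{theorem}\label{th:strong}
The atoms $X$ can be strongly eliminated from $\alpha$ iff the following two conditions hold:
\begin{enumerate}
\item[(i)] every trace that has a support has a least one with respect to inclusion;
\item[(ii)] $S_\alpha$ is first-order.
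\end{enumerate}
These conditions are decidable. When they hold, $\beta$ strongly eliminates $X$ iff $\den{\beta}=S_\alpha$.
\end{theorem}
\begin{proof}
Let $\gamma$ be a formula over $\Sigma'$, let $T'\models\gamma$ and let $T=T'|_\Sigma$. Put
\[
G\eqdef\{H'|_\Sigma : H'<T' \text{ and } (H',T')\models\gamma\}, \qquad \beta(T)\eqdef\{H : (H,T)\models\beta\}.
\]
A trace strictly below $T'\cup V$ either keeps $T'$ and reduces $V$, or reduces $T'$. Hence:
\begin{enumerate}
\item[(A)] $T'\in\den{\alpha\wedge\gamma}_e|_{\Sigma'}$ iff some support of $T$ is disjoint from $G$;
\item[(B)] $T'\in\den{\beta\wedge\gamma}_e$ iff $T\models\beta$ and $\beta(T)$ is disjoint from $G$.
\end{enumerate}
Assume (i) and (ii). By Theorem~\ref{th:kamp}, some $\beta$ has $\den{\beta}=S_\alpha$. For any such $\beta$, we have $T\models\beta$ iff $T$ has a support, and then $\beta(T)$ is the least one. So the conditions in (A) and (B) agree.

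Conversely, suppose that $\beta$ strongly eliminates $X$. For $\gamma=\tau$, the set $G$ is empty, so $T\models\beta$ iff $T$ has a support. For $\gamma=(\beta\to\tau)$, the set $G$ consists of the traces $H<T$ outside $\beta(T)$. So, if $T\models\beta$, the condition in (B) holds, and by (A) some support of $T$ is contained in $\beta(T)$.

We claim that $\beta(T)$ is contained in every support of $T$. The triples $(H,T,V)$ with $V$ admissible for $T$ and $H\in\beta(T)\setminus\supp(T,V)$ form an MSO-definable set. If it is nonempty, then by (F2) it contains a finite triple, or one of the form $uv^\omega$, where we may assume $|u|=|v|=k$. Note that $H<T$. Let $c$ be a new atom, and let the trace $C$ have $c$ exactly at the multiples of $k$ (take $k=1$ in the finite case). The set
\[
\{(H\cup C,T\cup C),\ (T\cup C,T\cup C)\}
\]
is total-closed. It is also first-order, since one can say that $c$ holds initially and then every $k$ instants, and describe the $k$ states starting at each occurrence of $c$. By Theorem~\ref{th:kamp} it is the denotation of some $\gamma$. For $T'=T\cup C$ we get $G=\{H\}$, so the condition in (A) holds and the one in (B) fails. This contradiction proves the claim.

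Thus $\beta(T)$ is the least support whenever $T$ has a support, and it is empty otherwise. This gives (i) and $\den{\beta}=S_\alpha$, and hence (ii). Finally, (i) is an MSO statement and $S_\alpha$ is MSO-definable, so both conditions are decidable by (F1) and (F2).
\end{proof}

The failure of condition (i) is the temporal form of the known obstacle to forgetting in propositional ASP~\cite{GKL16}. Condition (ii) has no propositional counterpart. For an example, take $\alpha=x\wedge\Box(x\to p\wedge\Next\Next x)$ and $X=\{x\}$. The only possible admissible $V$ has $x$ exactly at the even instants, so (i) holds. However, $S_\alpha$ consists of the infinite interpretations with $p$ in $H$ at every even instant, and this set is not first-order. So $x$ cannot be strongly eliminated. It can be weakly eliminated, because the single projected equilibrium model $(\{p\}\emptyset)^\omega$ forms a $2$-insensitive set.

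\section{Conclusions}\label{sec:conc}

We have identified both kinds of sets that a temporal formula can denote. Its Here-and-There models can form any total-closed first-order set, and its equilibrium models any regular gap-insensitive set. Minimisation therefore raises temporal logic from first-order to monadic second-order power, except inside long runs of empty states, and nondisjunctive programs already have all of this power. As consequences, we obtained decision procedures for both forms of elimination of auxiliary atoms, with tight complexity and size bounds for the weak form.

Some questions remain. Our size bounds count distinct subformulas, and the upper bounds concern programs with past operators. We have not determined the cost for future formulas or for formulas written as trees. The exact complexity of strong elimination is also open, as is its decidability when contexts may not use new atoms. Finally, it would be interesting to find a counterpart of Theorem~\ref{th:main} for branching time or for metric extensions of Equilibrium Logic.

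\end{document}
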